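# Cartier duality for Picard stacks of open curves: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Campbell and Hayash state a duality between the Picard stack of a curve with full level structure at the boundary and the stack of *extendable* line bundles on the open curve. We give a short proof by classical methods. It proves their statement as printed in positive characteristic and for projective curves. In the remaining case, affine curves in characteristic zero, we show that the printed statement is false. The same proof shows that it becomes true once the extendability condition is deleted.

## 1. Results

Let $C$ be a smooth, projective, geometrically connected curve over a field $k$. Let $X\subset C$ be a nonempty open subscheme, $D$ its reduced complement, and $\hat D=\bigcup_n nD$ the formal completion along $D$. For $Y=C$, $X$ or $\hat D$ and a $k$-algebra $R$, let $P_Y(R)$ be the groupoid of all line bundles on $Y_R$. Put

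$$J=\ker(P_C\to P_{\hat D}).$$

Thus $J$ classifies line bundles on $C$ trivialized along $\hat D$. By Beauville–Laszlo gluing, it is the stack $\operatorname{Pic}(X,\partial X)$ of [CH]. It receives the Abel–Jacobi map

$$\mathrm{AJ}:X\to J,\qquad x\mapsto(\mathcal O(x),1).$$

Let $P_X^{\rm ext}\subset P_X$ consist of the line bundles that extend to $C$ fppf locally on the base. This is the stack called $\operatorname{Pic}(X)$ in [CH].

Write $G^\vee=\underline{\operatorname{Hom}}(G,B\mathbb G_m)$, and call $G$ *reflexive* if $G\to G^{\vee\vee}$ is an equivalence. The main theorem of Campbell and Hayash [CH, Theorem 2.2.1] is the following statement.

> **(CH)** Restriction along $\mathrm{AJ}$ is an equivalence $J^\vee\to P_X^{\rm ext}$, and $J$ and $P_X^{\rm ext}$ are reflexive.

A ring map $R\to B$ is *pure* if $N\to N\otimes_RB$ is injective for every $R$-module $N$.

**Theorem.**

**(a)** *For every $k$ and $X$, the map $\mathrm{AJ}^*:J^\vee\to P_X$ is an equivalence, and $J$ and $P_X$ are reflexive.*

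**(b)** *Every line bundle on $X_R$ extends to $C_B$ for some pure $R$-algebra $B$ of finite type. If $\operatorname{char}k>0$ or $X=C$, then $P_X^{\rm ext}=P_X$, so (CH) holds as stated.*

**(c)** *If $\operatorname{char}k=0$ and $X\ne C$, then $P_X^{\rm ext}\ne P_X$ and $P_X^{\rm ext}$ is not reflexive. So (CH) is false in this case.*

We therefore prove (CH) in every case in which it is true. By (a) and (b), it also holds word for word over every field if "locally on the base" refers to pure covers instead of fppf covers.

**Corollary (Albanese property).** *For every reflexive commutative group stack $G$, restriction along $\mathrm{AJ}$ is an equivalence $\underline{\operatorname{Hom}}(J,G)\to\underline{\operatorname{Map}}(X,G)$.*

This is [CH, Corollary 2.2.1.1] without the extendability condition. Taking $G=BA$ for a finite abelian group $A$ gives geometric class field theory with arbitrary ramification, with no need for the additional argument of [CH, §9].

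### Previous work

The projective case goes back to Deligne [SGA4, XVIII, §1.5]. For open curves, Contou-Carrère [CC] treats maps to smooth commutative group schemes, and Guignard [Gu] and Takeuchi [Ta] treat ramified class field theory. Yamashiro [Ya] treats torsors under commutative group schemes locally of finite type over the ground field, using the Rosenlicht–Serre theorem and (CH).

The only argument I know for the full statement is the one in [CH]. It uses Tate vector bundles and determinant gerbes, factorization over the Ran space, theorems of Raskin and Barlev, and a vanishing theorem for the group of rational functions.

It also uses [CH, Lemma 5.1.1], which asserts that the fppf sheaf $\underline{\operatorname{Ext}}^1(G,\mathbb G_m)$ vanishes for affine commutative $k$-groups $G$. Gabber showed that this fails for $\mathbb G_a$ in characteristic zero; see [Ro, §2.2] and [RR, Theorem 6.1]. Arinkin and Mundinger [AM] describe the duals of affine groups by passing to the $h$-topology.

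### What is new

The contribution is a proof that uses none of the machinery just listed, nor Contou-Carrère's local duality, nor the Rosenlicht–Serre theorem. To my knowledge, the corrected statement (a) and the dichotomy in (b) and (c) are also new.

The method is to dualize the two maps $J\to P_C\to P_X$. The second gives $P_X^\vee\cong J$, and hence a right inverse to $\mathrm{AJ}^*$. The first shows that this right inverse is surjective. Both steps are local on the base. Pure covers are fine enough for both, and line bundles still descend along them.

Besides textbook facts about curves, projective bundles and henselian rings, we use three general results.

* **Symmetric powers.** The quotient $C^{(d)}=C^d/\mathfrak S_d$ represents relative effective divisors of degree $d$, and $C^d\to C^{(d)}$ is finite and faithfully flat [SGA4, XVII, §6.3].
* **Chevalley's theorem.** A separated Noetherian scheme that receives a finite surjection from an affine scheme is affine [EGA, II, 6.7.1].
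* **Pure descent.** Invertible modules and their morphisms satisfy effective descent along pure ring maps [St, Tag 08WE], [Me].

## 2. Conventions

Let $G$ be a functor from $k$-algebras to groupoids with an associative and commutative sum. A *multiplicative line bundle* $\mathcal M$ on $G_R$ assigns an invertible $R'$-module $\mathcal M(g)$ to each $R$-algebra $R'$ and each $g\in G(R')$, functorially and compatibly with base change. It comes with natural isomorphisms

$$\mathcal M(g+g')\cong\mathcal M(g)\otimes\mathcal M(g')$$

that respect associativity and commutativity. These objects form $G^\vee(R)$. For commutative group stacks this agrees with §1. No topology enters the definition.

A *cover* is a pure ring map of finite type, and "locally" means "after a cover". Examples are fppf maps, and finite maps $R\to B$ with an $R$-linear retraction. Covers are stable under composition, base change and finite products. By pure descent, $P_X$ and every $G^\vee$ satisfy descent for covers.

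Kernels are homotopy kernels. We use two formal facts.

**(F1)** *Let $G^+\subset G$ be a full subfunctor closed under sums. Suppose that for each $g\in G(R)$ there is $a\in G^+(R)$ with $g+a\in G^+(R)$. Then $G^\vee\to(G^+)^\vee$ is an equivalence.*

The inverse is given by $\mathcal M(g)=\mathcal M(g+a)\otimes\mathcal M(a)^{-1}$. Two choices $a,b$ are compared through $a+b$. Associativity and commutativity make these comparisons transitive and multiplicative.

**(F2)** *If $G'\to G$ is a locally surjective homomorphism of commutative group stacks with kernel $K$, then $G^\vee=\ker(G'^\vee\to K^\vee)$.*

Indeed, $G'\times_GG'\cong G'\times K$. So a multiplicative trivialization on $K$ is the same as a multiplicative descent datum along $G'\to G$, and pure descent applies.

## 3. Divisors and the projective case

This section is Deligne's argument with symmetric powers and linear systems.

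For $Y=C$ or $\hat D$, let $\operatorname{Div}_Y(R)$ be the monoid of relative effective divisors in $C_R$ that are contained in $Y_R$. Its degree $d$ part is denoted $Y^{(d)}$, so $Y^{(1)}=Y$.

**Lemma 1.** *Restriction to degree one is an equivalence $\operatorname{Div}_Y^\vee\to P_Y$.*

*Proof.* Both sides are fppf stacks, so we may replace $k$ by a finite extension. For $Y=\hat D$, both sides are products over the points of $D$. So in that case we may assume $Y=\operatorname{Spf}k[[t]]$. Then $Y^{(d)}=\operatorname{Spf}k[[e_1,\dots,e_d]]$, where the $e_i$ are the elementary symmetric functions.

The sum map $\sigma:Y^d_R\to Y^{(d)}_R$ satisfies $(\sigma_*\mathcal O)^{\mathfrak S_d}=\mathcal O$. For $C$ this holds because $k\to R$ is flat. For the formal disc it is the theorem on symmetric power series. Hence $\sigma^*$ is fully faithful from line bundles to equivariant line bundles. The same holds over open subsets, and for products of such maps.

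Let $L\in P_Y(R)$. The open sets $U\subset Y_R$ on which $L$ is trivial give opens $U^{(d)}$ that cover $Y_R^{(d)}$, because $L$ is trivial near any finite set of points. Over $U^{(d)}$, the bundle $L^{\boxtimes d}$ is equivariantly trivial. So it descends to a line bundle $L^{(d)}$ on $Y^{(d)}_R$. By full faithfulness, the identities $L^{\boxtimes d}\boxtimes L^{\boxtimes d'}=L^{\boxtimes(d+d')}$ descend and make $(L^{(d)})_d$ multiplicative.

Conversely, let $\mathcal N$ be multiplicative with degree one part $L$. Its multiplicative structure gives isomorphisms $\sigma^*\mathcal N\cong L^{\boxtimes d}$. They are equivariant by commutativity and compatible with sums by associativity. So they descend to an isomorphism $\mathcal N\cong(L^{(d)})_d$. ∎

**Proposition 2.** *Restriction along $x\mapsto\mathcal O(x)$ is an equivalence $P_C^\vee\to P_C$.*

*Proof.* By Lemma 1, it suffices to invert the pullback $P_C^\vee\to\operatorname{Div}_C^\vee$ along $E\mapsto\mathcal O(E)$. By (F1), we may restrict to line bundles and divisors of degree greater than twice the genus.

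For such a line bundle $M$ on $C_{R'}$, the module $\Gamma(C_{R'},M)$ is projective of rank at least $2$ and commutes with base change. Let $\pi:|M|\to\operatorname{Spec}R'$ be the projective bundle of lines in it. It carries a universal divisor $E_M$, with $\mathcal O(E_M)=M\boxtimes\mathcal O(1)$. Multiplication of sections gives maps $\mu:|M|\times|M'|\to|M\otimes M'|$, with

$$\mu^*E_{M\otimes M'}=E_M+E_{M'},\qquad \mu^*\mathcal O(1)=\mathcal O(1)\boxtimes\mathcal O(1).$$

Let $\mathcal N\in\operatorname{Div}_C^\vee(R)$. By the description of line bundles on a projective bundle, we can write canonically

$$\mathcal N(E_M)=\pi^*\mathcal M(M)\otimes\mathcal O(e_M),\tag{1}$$

with $\mathcal M(M)$ a line bundle on the base and $e_M$ a locally constant integer. Pulling back along $\mu$ gives $e_M=e_{M\otimes M'}=e_{M'}$ and an isomorphism

$$\mathcal M(M\otimes M')\cong\mathcal M(M)\otimes\mathcal M(M').$$

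These isomorphisms are associative and commutative, because pullback to a product of projective bundles is fully faithful. Thus $\mathcal M\in P_C^\vee(R)$.

Take $M=\mathcal O(E)$ and restrict (1) to the point of $|M|$ given by the section $1$, which also trivializes $\mathcal O(1)$ there. This gives $\mathcal N(E)\cong\mathcal M(\mathcal O(E))$, multiplicatively in $E$.

Conversely, suppose $\mathcal N$ is the pullback of $\mathcal M'\in P_C^\vee(R)$. Since $(B\mathbb G_m)^\vee=\mathbb Z$, the restriction of $\mathcal M'$ to line bundles coming from the base is $\ell\mapsto\ell^{\otimes w}$, for a locally constant integer $w$. Hence

$$\mathcal N(E_M)=\mathcal M'(M\boxtimes\mathcal O(1))=\pi^*\mathcal M'(M)\otimes\mathcal O(w),$$

compatibly with $\mu$. So our construction returns $\mathcal M'$. ∎

## 4. Splitting and extending after a cover

The next lemma replaces [CH, Lemma 5.1.1]. Like the arguments in [CH] and [AM], it rests on Cartier's idea of dualizing a coalgebra.

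**Lemma 3.** *Let $H$ be an affine commutative group scheme over $k$. Every $\mathcal M\in H^\vee(R)$ is locally trivial.*

*Proof.* The module $V=\Gamma(H_R,\mathcal M)$ is invertible over $\mathcal O(H)\otimes_kR$, hence projective over $R$. The multiplicative structure makes it a cocommutative coalgebra, with coproduct $\delta:V\to V\otimes_RV$. The counit $\varepsilon:V\to R$ is restriction to the identity, which is surjective because $H$ is affine.

So $A=\operatorname{Hom}_R(V,R)$ is a commutative $R$-algebra with unit $\varepsilon$. It acts on $V$ by $\phi\cdot v=(\phi\otimes1)\delta v$. Choose $v$ with $\varepsilon(v)=1$, and put

$$B=A/\operatorname{Ann}(v)\cong A\cdot v.$$

Let $(v_i,\phi_i)$ be a dual basis of the projective module $V$. Then $\delta v=\sum_i v_i\otimes(\phi_i\cdot v)$, and almost all $\phi_i\cdot v$ vanish. The remaining ones generate $A\cdot v$ over $R$, so $B$ is finite. The map $\varepsilon:A\cdot v\to R$ is a retraction of $R\to B$. Thus $R\to B$ is a cover.

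Write $\bar\phi$ for the image of $\phi\in A$ in $B$, and set

$$u=\sum_iv_i\otimes\bar\phi_i\ \in\ V\otimes_RB=\Gamma(H_B,\mathcal M).$$

For every $\phi\in A$ we have $(\phi\otimes1)u=\bar\phi$, since both sides send $v$ to $\phi\cdot v$. In particular $\varepsilon(u)=1$. Also $\delta u=u\otimes u$: each functional $\phi\otimes\psi$ takes the value $\bar\phi\bar\psi$ on both sides, and these functionals separate elements because $V$ is projective.

So $u$ is a multiplicative section. It is nowhere zero because $u(h)u(h^{-1})=1$. ∎

Call a finite ring map *geometrically bijective* if the map of spectra is bijective on points with values in every algebraically closed field. The use of local cohomology in the next lemma is akin to that in [BN].

**Lemma 4.** *Let $R$ be a Noetherian $k$-algebra, and let $R\to R'$ be finite and geometrically bijective. Then there are a cover $R\to B$ and a surjection of $R$-algebras $B\to R'$ with nilpotent kernel. If $\operatorname{char}k=p>0$, we can take $B$ finite free.*

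*Proof.* It suffices to find a finite, geometrically bijective cover $B$ that surjects onto $R'$, since the kernel is then nilpotent. Each subalgebra of $R'$ generated by one element is finite and geometrically bijective over $R$. Taking a tensor product over a set of generators, we may therefore assume $R'=R[z]/I$.

Regard $\Gamma=\operatorname{Spec}R'$ as a closed subscheme of $\mathbb P^1_R$, and let $U$ be its complement. By geometric bijectivity, $U_{R'}$ is the complement of a section of $\mathbb P^1_{R'}$, so it is affine. By Chevalley's theorem, $U$ is affine. Hence $H^1(U,\mathcal O(-2))=0$, and the $R$-linear map

$$\operatorname{res}:H^1_I(R[z])\cong H^1_\Gamma(\mathbb P^1_R,\mathcal O(-2))\longrightarrow H^1(\mathbb P^1_R,\mathcal O(-2))\cong R$$

is surjective. Choose $\xi$ with $\operatorname{res}(\xi)=1$, and $n\ge1$ with $I^n\xi=0$. Then $B=R[z]/I^n$ has the retraction $\rho(f)=\operatorname{res}(f\xi)$, so it is a cover of the required kind.

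Now let $\operatorname{char}k=p$. The element $z\otimes1-1\otimes z$ of $B\otimes_RB$ is nilpotent. So $z^q\otimes1=1\otimes z^q$ for some power $q$ of $p$. Applying $\rho\otimes1$ gives $z^q=\rho(z^q)$ in $B$. We may therefore replace $B$ by $R[z]/(z^q-\rho(z^q))$, which is finite free and geometrically bijective. ∎

**Proposition 5.** *Every line bundle $L$ on $X_R$ extends to $C$ after a cover. If $\operatorname{char}k>0$, the cover can be taken fppf.*

This is part (b) of the Theorem, apart from the deduction of (CH) from (a).

*Proof.* We may assume that $X\neq C$, so $X$ is affine, and that $S=\operatorname{Spec}R$ is of finite type over $k$. After a finite extension of $k$, the points of $D$ are rational. It suffices to work on an étale neighbourhood of a closed point $s\in S$.

*Reduction to one boundary point.* Choose a section of $L$ that is nonzero on $X_s$. After shrinking $S$, it is nonzero on every fibre. Then $L=\mathcal O(Z)$ for an effective Cartier divisor $Z\subset X_S$ that is flat over $S$.

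The set $F=Z\cup D_S$ is closed in $C_S$ and has finite fibres, so it is finite over $S$. Over the henselization at $s$, it is a disjoint union of local schemes, and the sections $x_S$ for $x\in D$ lie in distinct ones. So on an étale neighbourhood we can write $F=\coprod_{x\in D}F_x$, with $F_x$ open and closed and containing $x_S$.

Each $Z_x=Z\cap F_x$ is closed in $(C\setminus x)_S$, and is a relative effective Cartier divisor there. It suffices to extend each $\mathcal O(Z_x)$. So we may assume $D=\{x\}$.

*Extension after a finite base change.* Choose $d$ with $d\ge\deg Z_\eta$ for all generic points $\eta$ of $S$. The divisors $Z_\eta+(d-\deg Z_\eta)x$ define finitely many points of $C^{(d)}\times S$. Let $S'$ be their reduced closure, and let $E\subset C_{S'}$ be the universal divisor.

The closed subschemes $E\cap X_{S'}$ and $Z_{S'}$ are flat over the reduced scheme $S'$ and agree over its generic points. They are therefore equal, and $\mathcal O(E)$ extends $L_{S'}$.

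The map $S'\to S$ is proper and dominant, hence surjective. It is injective on geometric points, because a divisor of degree $d$ on $C$ is determined by its restriction to $C\setminus x$. So it is finite and geometrically bijective.

*Thickening.* By Lemma 4, $S'$ is cut out by a nilpotent ideal in $\operatorname{Spec}B$, where $R\to B$ is a cover, finite free in positive characteristic. The bundle $\mathcal O(E)$ lifts to a line bundle $M$ on $C_B$, because quasi-coherent sheaves on $C_B$ have no $H^2$. Since $X_B$ is affine, the isomorphism $M|_{X_{S'}}\cong L_{S'}$ lifts to an isomorphism $M|_{X_B}\cong L_B$. ∎

## 5. Proof of the duality

We prove part (a). Let $f:J\to P_C$ be the forgetful map and $r:P_C\to P_X$ the restriction.

**Step 1: $P_X^\vee\cong J$.** The kernel $K$ of $r$ classifies line bundles $M$ on $C_R$ with a trivializing section over $X_R$. It contains $\operatorname{Div}_{\hat D}$ via $E\mapsto(\mathcal O(E),1)$.

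A trivializing section over $X_R$ extends to a section of $M(nD)$ for large $n$, and its zero scheme is a relative divisor supported on $D_R$. So (F1) and Lemma 1 give $K^\vee=\operatorname{Div}_{\hat D}^\vee=P_{\hat D}$.

By Proposition 5, $r$ is locally surjective. Hence (F2) and Proposition 2 give an equivalence

$$\theta:\ P_X^\vee=\ker(P_C^\vee\to K^\vee)\xrightarrow{\ \sim\ }\ker(P_C\to P_{\hat D})=J.$$

The two kernels correspond because both identifications are restriction along $y\mapsto\mathcal O(y)$. Explicitly, $\theta(\mathcal M)$ is the line bundle $y\mapsto\mathcal M(\mathcal O(y)|_X)$ on $C$. It is trivialized for $y\in\hat D$ by the section $1$ of $\mathcal O(y)|_X$.

**Step 2: a right inverse to $\mathrm{AJ}^*$.** Let $\lambda:P_X\to J^\vee$ be the biduality map of $P_X$, transported by $\theta$. That is,

$$\lambda(L)(j)=\theta^{-1}(j)(L).$$

For $x\in X(R)$, let $\mathrm{ev}_x\in P_X^\vee(R)$ be $L\mapsto x^*L$. Then $\theta(\mathrm{ev}_x)$ is the line bundle $y\mapsto(x,y)^*\mathcal O(\Delta)$, where $\Delta\subset C\times C$ is the diagonal, trivialized along $\hat D$ by $1$. This is $\mathrm{AJ}(x)$. Hence $\lambda(L)(\mathrm{AJ}(x))=x^*L$, which says that

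$$\mathrm{AJ}^*\circ\lambda\cong\mathrm{id}.\tag{2}$$

Write $\theta_C$ and $\lambda_C$ for these maps when $X=C$. By (2) and Proposition 2, $\lambda_C$ is an equivalence. By construction $f\circ\theta\cong\theta_C\circ r^\vee$, and therefore

$$\lambda\circ r\cong f^\vee\circ\lambda_C.\tag{3}$$

We now show that $\lambda$ is an equivalence when $X\ne C$. The kernel of $f$ is the affine group scheme

$$H=\varprojlim_nH_n,\qquad H_n(R)=\Gamma(nD_R,\mathcal O)^\times.$$

The map $f$ is locally surjective, because a line bundle on $\hat D_R$ is trivial Zariski locally on $\operatorname{Spec}R$.

**Step 3: $\lambda$ is fully faithful.** By (2), it suffices to show that $\mathrm{AJ}^*$ is faithful. So we must show that a character $\chi:J_R\to\mathbb G_m$ with $\chi\circ\mathrm{AJ}=1$ is trivial. This is the classical Riemann–Roch argument; compare [Ya, Lemma 2.2].

First, $\chi(\mathcal O(E),1)=1$ for every relative effective divisor $E$ on $C$ disjoint from $D$, because $E$ is fppf locally a sum of points. Second, the function $\chi|_H$ comes from some $H_n$ with $n\ge1$. So $\chi(h)=1$ whenever $h\equiv1$ modulo $nD$.

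Let $(M,\alpha)\in J(R')$ for an $R$-algebra $R'$. Twisting by an effective divisor in $X$ of large degree does not change $\chi(M,\alpha)$. So we may assume $H^1(C_{R'},M(-nD))=0$. Then $\alpha|_{nD}$ lifts to a global section $u$ of $M$. Its zero scheme $E$ is a relative divisor disjoint from $D$. Now $(M,\alpha)$ differs from $(\mathcal O(E),1)$ by the element $\alpha/u\in H(R')$, which is $1$ modulo $nD$. Hence $\chi(M,\alpha)=1$.

**Step 4: $\lambda$ is locally surjective.** Let $\mathcal M\in J^\vee(R)$. By Lemma 3, after a cover $\mathcal M|_H$ is trivial. By (F2), $\mathcal M$ then lies in the essential image of $f^\vee$. Since $\lambda_C$ is an equivalence, (3) shows that it lies in the essential image of $\lambda$.

**Conclusion.** Both $P_X$ and $J^\vee$ satisfy descent for covers, so Steps 3 and 4 show that $\lambda$ is an equivalence. By (2), so is $\mathrm{AJ}^*$.

Since $\lambda$ is the biduality map of $P_X$, that stack is reflexive. The dual of a reflexive stack $G$ is reflexive, because the composite $G^\vee\to G^{\vee\vee\vee}\to G^\vee$ is the identity. Hence $J\cong P_X^\vee$ is reflexive. This proves (a), and with Proposition 5 it proves (b). ∎

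*Proof of the Corollary.* Restriction along $\mathrm{AJ}$ is the composite of the equivalences

$$\underline{\operatorname{Hom}}(J,G^{\vee\vee})=\underline{\operatorname{Hom}}(G^\vee,J^\vee)\xrightarrow{\ \sim\ }\underline{\operatorname{Hom}}(G^\vee,P_X)=\underline{\operatorname{Map}}(X,G^{\vee\vee}).\qquad∎$$

## 6. The printed statement fails in characteristic zero

We prove part (c). Like Gabber's example, ours lives over a cusp.

Let $\operatorname{char}k=0$ and $x\in D$. We construct a line bundle outside $P_X^{\rm ext}$. For this we may extend $k$ so that $x$ is rational. Choose a uniformizer $t$ at $x$, and put

$$R=k[[a^2,a^3]]\subset k[[a]],\qquad Q=\operatorname{Frac}R=k((a)).$$

The substitution $t\mapsto a$ defines a finite map $\operatorname{Spec}k[[a]]\to C_R$. Its image consists of a $Q$-point $z\in X_Q$ and the closed point of $x_R$. So $z$ is closed in $X_R$. Since $X_Q$ is open in $X_R$, the point $z$ is an effective Cartier divisor on $X_R$. Let $L=\mathcal O(z)$.

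Suppose that $L$ extends to $C_B$ for some fppf $R$-algebra $B$. Since $R$ is henselian, we may take $B$ finite free of some rank $n\ge1$ [EGA, IV, 17.16.2 and 18.5.11]. The norm of the extension along $C_B\to C_R$ is a line bundle $M$ on $C_R$ that extends $L^{\otimes n}=\mathcal O(nz)$.

For large $m$, the canonical section of $\mathcal O(nz)$ extends to a section of $M(mD)$. This section is nonzero on both fibres, so its zero scheme is finite and flat over $R$. Let $E$ be the connected component of the zero scheme that contains $z$.

The scheme $E$ is local, and its closed point lies over $x$. So $t$ is a regular function on $E$, and $E_Q=nz+ix$ for some $i\ge0$. Computing the trace on the generic fibre gives

$$\operatorname{Tr}_{E/R}(t)=n\,t(z)+i\,t(x)=na.$$

This trace must lie in $R$. But $na\notin R$, because $n\neq0$ in $k$. Hence $L\notin P_X^{\rm ext}(R)$.

By (a), $L$ is the restriction of a multiplicative line bundle on $J_R$. So $\mathrm{AJ}^*$ does not take values in $P_X^{\rm ext}$.

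Finally, the inclusion $P_X^{\rm ext}\to P_X$ has trivial kernel, and it is locally surjective by Proposition 5. So (F2) gives $(P_X^{\rm ext})^\vee=P_X^\vee\cong J$. The biduality map of $P_X^{\rm ext}$ is therefore its proper inclusion into $P_X^{\vee\vee}=P_X$, and $P_X^{\rm ext}$ is not reflexive. ∎
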